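\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Transonic shocks by a single contraction]
{Transonic shocks in multidimensional divergent nozzles by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae and Feldman on existence,
uniqueness and stability of transonic shocks for the non-isentropic potential
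flow system, in a divergent nozzle of any dimension and any smooth
cross-section, with prescribed exit pressure. The shock, the potential and the
entropy are found together as the fixed point of one contraction. The
ingredients are the monotonicity of the entropy jump, a linear elliptic
estimate and a linear transport estimate. The same contraction gives
uniqueness for every H\"older exponent $\alpha\in(0,1)$, in place of
$\alpha\in(\frac12,1)$.
\end{abstract}
\maketitle

\section{Introduction}

A steady stream of polytropic gas that leaves the throat of a de Laval nozzle
at supersonic speed is expected to become subsonic across a shock in the
divergent part, if the exit pressure lies in a suitable range. The exit
pressure should also decide where the shock stands \cite[\S147]{CoF}. For
radial flow in a cone this can be checked by computation \cite{Yuan}. The
question is whether the radial picture survives a perturbation of the nozzle,
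the incoming flow and the exit pressure.

For isentropic potential flow, multidimensional transonic shocks were
constructed by Chen and Feldman \cite{CF03,CF07}, but in that model the exit
pressure cannot be prescribed freely \cite{XY}. For the Euler system, stability
with prescribed exit pressure is known in two dimensions \cite{LXY09,LXY13},
for axisymmetric flow \cite{WXX,Park}, and in some special three-dimensional
domains \cite{LiuXY,WX,Weng}. Bae and Feldman \cite{BF} introduced a potential
flow model in which the entropy jumps across the shock. For this model they
proved stability in all dimensions and for all smooth cross-sections, with no
compatibility condition on the exit pressure at the wall.

Their proof has three nested levels. A contraction solves an elliptic problem
with a given shock and a given exit flux. The implicit mapping theorem then
locates the shock. Finally a weak implicit mapping theorem, derived from
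Schauder's fixed point theorem, adjusts the flux to the exit pressure.
Uniqueness needs a separate analysis of the flux-to-pressure map, and holds for
H\"older exponents $\alpha>\frac12$. The same scheme is used in \cite{Park}.

The purpose of this paper is to prove both theorems of \cite{BF} with one
iteration and without differentiating any solution operator. Four observations
make this possible.
\begin{enumerate}
\item The jump conditions can be written with the entropy jump alone. In this
form their linearization is conormal, and the one sign that matters says that
the entropy jump increases with the Mach number.
\item One scalar function on a fixed cylinder describes both the shock and the
potential. Every nonlinear term of the elliptic problem is then a pointwise
function of it and its gradient, so one lemma estimates them all.
\item If the mass flux is carried as a second unknown, the slip condition is a
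linear constraint. The transport equation can then be solved at every step of
the iteration.
\item The weak estimate needed for contraction follows from Liouville's theorem
by rescaling at the edges of the cylinder. This works for all $\alpha\in(0,1)$.
\end{enumerate}

Several ideas are taken from earlier work. From \cite{BF} come the weighted
norms, including the weaker one used to compare solutions, the integrability of
the velocity gradient along streamlines, and the use of Neumann eigenfunctions
to show that the linearized problem has no kernel. Reflection across the ends
of the cylinder is used in \cite{CF07,BF}. Iterating around a nonlocal linear
problem, with bounds in a strong norm and contraction in a weak one, is
familiar for the Euler system \cite{LXY13,CY,LiuXY,WX}. The change of variables
in (2) is a variant of the partial hodograph transform, and the rescaling in
(4) is the method of Simon \cite{Simon}. No result of \cite{BF} is used.
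Beyond elementary analysis, we quote only the local Schauder estimate at a
smooth boundary, which is stated in Appendix \ref{app}.

Section \ref{sec:main} describes the model and states the theorems. In Section
\ref{sec:fb} we fix the free boundary and state the elliptic estimate. Section
\ref{sec:tr} treats the transport equation. Existence is proved in Section
\ref{sec:ex}, uniqueness in Section \ref{sec:un}, and the elliptic estimate in
Appendix \ref{app}.

\section{Main theorems}\label{sec:main}

\subsection{The non-isentropic potential flow system and shocks}
Fix $\gamma>1$ and a Bernoulli constant $B_0>0$. For a flow with density
$\rho$, velocity $\nabla\varphi$ and pressure $p$, put
\[
h=h(|\nabla\varphi|^2)=\bigl(B_0-\tfrac12|\nabla\varphi|^2\bigr)^{\frac1{\gamma-1}},
\qquad E=p/h^\gamma .
\]
The non-isentropic potential flow system of \cite{BF}, with Bernoulli constant
$B_0$, is
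\begin{equation}\label{sys}
\dv(h\nabla\varphi)=0,\qquad \nabla\varphi\cdot\nabla E=0,\qquad
\rho=\tfrac{\gamma}{\gamma-1}Eh .
\end{equation}
The last equation is Bernoulli's law. The sound speed $c$ is given by
$c^2=\gamma p/\rho=(\gamma-1)h^{\gamma-1}$, and $-\log E$ is the entropy up to
normalization. The flow is \emph{subsonic} where $|\nabla\varphi|<c$ and
\emph{supersonic} where $|\nabla\varphi|>c$.

Let $S$ be a shock, with $-$ marking the upstream side and $+$ the downstream
side. Let $v_\pm$ be the velocity components along the unit normal pointing
downstream, and let $z=v_-^2/c_-^2$. The Rankine--Hugoniot conditions, solved
for the downstream state, are
\begin{equation}\label{RH}
\varphi_+=\varphi_-,\qquad v_+=\lambda(z)v_-,\qquad p_+=\Pi(z)p_-,
\end{equation}
where
\[
\lambda(z)=\frac{(\gamma-1)z+2}{(\gamma+1)z},\qquad
\Pi(z)=\frac{2\gamma z-\gamma+1}{\gamma+1}.
\]
If $v_->c_-$, then $v_->v_+>0$. The classical entropy jump is
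$s(z)=\frac1{\gamma-1}\log(\lambda^\gamma\Pi)$, and
\begin{equation}\label{sprime}
s'(z)=\frac{2\gamma(z-1)^2}{z\,(2\gamma z-\gamma+1)\,((\gamma-1)z+2)}>0
\qquad\text{for } z>1 .
\end{equation}

\begin{lemma}\label{lem:RH}
Suppose that $\varphi_+=\varphi_-$ and $v_->c_-$ on $S$, and that the
downstream flow is subsonic. Then \eqref{RH} is equivalent to
\begin{equation}\label{RH2}
h_+v_+=e^{s(z)}h_-v_-,\qquad E_+=e^{-s(z)}E_- .
\end{equation}
\end{lemma}

\begin{proof}
The tangential velocity is continuous. So if $v_+=\lambda v_-$, then
\[
(h_+/h_-)^{\gamma-1}=c_+^2/c_-^2=1+\tfrac{\gamma-1}2z(1-\lambda^2)=\lambda\Pi .
\]
This gives the first relation in \eqref{RH2}, and shows that the second is
equivalent to $p_+=\Pi p_-$. Conversely, for fixed tangential velocity, the map
$v\mapsto hv$ has derivative $h(1-v^2/c^2)$. It is therefore injective on the
interval where $v^2<c^2$. This interval contains $v_+$. It also contains
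$\lambda v_-$, at which $v^2/c^2=\lambda z/\Pi<1$. Hence the first relation in
\eqref{RH2} forces $v_+=\lambda v_-$.
\end{proof}

\subsection{Radial transonic shock solutions}
Let $n\ge2$, let $\Lambda\subset\mathbb S^{n-1}$ be open and connected with
smooth boundary, and let $0<r_0<r_1$. Writing $x=r\theta$ with $|\theta|=1$, we
identify the straight nozzle with $\N=(r_0,r_1)\times\Lambda$. Its wall is
$\Gamma_w=[r_0,r_1]\times\partial\Lambda$.

In a radial flow with speed $q(r)>0$, both $E$ and $m=r^{n-1}h(q^2)q$ are
constant. The function $qh(q^2)$ has positive derivative for subsonic $q$, and
decreases to zero with negative derivative for supersonic $q$. So a constant
supersonic state at $r=r_0$ determines $B_0$, constants $E_0^-$ and $m_-$, and
a supersonic flow $(\rho_0^-,\varphi_0^-,p_0^-)$ for $r\ge r_0$. Its speed
$q_-$ and its squared Mach number $z_0(r)$ have positive derivatives.

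Place a shock at $r=r_s$. By Lemma \ref{lem:RH}, the flow
$(\rho_0^+,\varphi_0^+,p_0^+)$ behind it is the subsonic radial flow with
\[
m_+=e^{s(z_0(r_s))}m_-,\qquad E_0^+=e^{-s(z_0(r_s))}E_0^-,\qquad
\varphi_0^+(r_s)=\varphi_0^-(r_s).
\]
It is smooth for $r\ge r_s$ and extends smoothly to slightly smaller $r$. We
denote its speed by $q_+$ and its sound speed by $c_+$. As $r_s$ increases,
$m_+$ and $q_+(r_1)$ increase and $E_0^+$ decreases, by \eqref{sprime}. Thus
the exit pressure $E_0^+h(q_+(r_1)^2)^\gamma$ decreases strictly and
continuously, from a value $p_{\max}$ at $r_s=r_0$ to a value $p_{\min}$ at
$r_s=r_1$.

We fix $p_c\in(p_{\min},p_{\max})$ and the corresponding $r_s\in(r_0,r_1)$, and
call this flow the \emph{background solution}. Three positive constants are
attached to it:
\begin{equation}\label{consts}
\omega=(q_--q_+)(r_s),\qquad
\mu=\frac{d}{dr}s(z_0(r))\Big|_{r=r_s},\qquad
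\kappa=\frac{c_+^2-q_+^2}{\gamma q_+^2}\Big|_{r=r_1}.
\end{equation}

\subsection{Main theorems}
Fix $\alpha\in(0,1)$ and $\delta>0$ with $r_s+2\delta<r_1$. The perturbed
nozzle is $\Psi(\N)$, where $\Psi$ is a diffeomorphism. We pull all functions
back to $\N$. Gradients, divergences, lengths and normals in
\eqref{sys}--\eqref{RH} then refer to the metric $g=\Psi^*(dx^2)$.

\begin{problem}\label{prob}
Let $(\rho_-,\varphi_-,p_-)$ be a supersonic solution of \eqref{sys} in
$\N\cap\{r<r_s+2\delta\}$ whose velocity is tangent to $\Gamma_w$. Let $p_{ex}$
be a function on $\Lambda$. Find a shock $S=\{r=f(\theta)\}$ and a subsonic
solution $(\rho,\varphi,p)$ of \eqref{sys} in $\N^+=\N\cap\{r>f(\theta)\}$ such
that
\begin{itemize}
\item[(i)] the velocity is tangent to $\Gamma_w$;
\item[(ii)] $v_->c_-$ and \eqref{RH} hold on $S$;
\item[(iii)] $p=p_{ex}$ on $\{r=r_1\}$.
\end{itemize}
\end{problem}

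Such a solution, continued by $(\rho_-,\varphi_-,p_-)$ in $\{r<f(\theta)\}$, is
a transonic shock solution in the sense of \cite{BF}.

We write $|\cdot|_{k,\alpha}$ for the $C^{k,\alpha}$ norm, and
$|\cdot|_\alpha=|\cdot|_{0,\alpha}$. Tensors on $\Lambda$ are measured
componentwise through $\mathbb S^{n-1}\subset\R^n$. Given a weight $d_*$ on a
domain, set
\begin{align*}
\|v\|_0&=\sup d_*^{1-\alpha}|v|
+\sup_{x\ne y}\min\{d_*(x),d_*(y)\}\frac{|v(x)-v(y)|}{|x-y|^\alpha},\\
\|v\|_k&=\sum_{j<k}\sup|D^jv|+\|D^kv\|_0\qquad(k=1,2).
\end{align*}
Let $d(\theta)$ be the distance from $\theta$ to $\partial\Lambda$, with
$d\equiv1$ if $\partial\Lambda$ is empty. For the weight $d$, we denote these
norms by $\|\cdot\|_{k,\Lambda}$ on $\Lambda$, and by $\|\cdot\|_{k,w}$ on
subdomains of $\N$. For $k=1,2$ they are equivalent to the norms of the spaces
$C^{k,\alpha}_{(1-k-\alpha,\partial\Lambda)}$ and
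$C^{k,\alpha}_{(1-k-\alpha,\Gamma_w)}$ in \cite{BF}. The sizes of the
perturbation and of a solution are
\begin{align*}
\sigma&=|\Psi-Id|_{2,\alpha}+|\varphi_--\varphi_0^-|_{2,\alpha}
+|p_--p_0^-|_{1,\alpha}+\|p_{ex}-p_c\|_{1,\Lambda},\\
\Delta&=|f-r_s|_{1,\alpha}+\|\varphi-\varphi_0^+\|_{2,w}
+\|\rho-\rho_0^+\|_{1,w}+\|p-p_0^+\|_{1,w},
\end{align*}
each norm being taken over the domain of the function. Throughout, constants
and smallness conditions depend only on $n,\gamma,\Lambda,r_0,r_1,\alpha,\delta$
and the background solution.

\begin{theorem}[Existence]\label{thm1}
For every $\alpha\in(0,1)$ there are $\sigma_1,C>0$ such that, if
$\sigma\le\sigma_1$, Problem \ref{prob} has a solution with $\Delta\le C\sigma$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm2}
For every $\alpha\in(0,1)$ there are $\sigma_2,\eps_0>0$ such that, if
$\sigma\le\sigma_2$, the solution of Theorem \ref{thm1} is the only solution of
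Problem \ref{prob} with $\Delta\le\eps_0$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{BF}. There the upstream
perturbation is measured with one more derivative, and uniqueness is proved for
$\alpha>\frac12$ among solutions with $\Delta$ at most a constant times the
size of the perturbation.
\end{remark}

\subsection{Framework of the proof}
We work in the fixed cylinder $\Omega=(r_s,r_1)\times\Lambda$, with points
$(t,\theta)$. Its \emph{edges} are $\{r_s,r_1\}\times\partial\Lambda$. Put
\[
\ell=r_1-r_s,\qquad \tau(t)=\min\{t-r_s,\,r_1-t\},\qquad d_e=d+\tau .
\]
The weight $d_e$ is comparable to the distance to the edges, and we denote the
corresponding norms on $\Omega$ by $\|\cdot\|_{k,e}$. The unknowns will be a
function $u$ and a flux $b$. Our iteration preserves a ball in
$\|u\|_{2,e}+\|b\|_{1,e}$ and contracts in $\|u\|_{1,e}+\|b\|_{0,e}$.

We use the following elementary facts. For each of the weights above,
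\begin{gather}
\|v\|_k\le C|v|_{k,\alpha},\qquad
|v|_\alpha\le C\bigl(\sup|v|+\sup d_*^{1-\alpha}|Dv|\bigr)\le C\|v\|_1,\label{N1}\\
\|v_1v_2\|_0\le C|v_1|_\alpha\|v_2\|_0,\qquad
\|v_1v_2\|_1\le C\|v_1\|_1\|v_2\|_1 .\label{N2}
\end{gather}
The H\"older bound in \eqref{N1} holds in any Lipschitz domain. To see it,
integrate $Dv$ along a curve from $x$ to $y$, of length at most $C|x-y|$, whose
distance to the boundary grows linearly from both ends. By the chain rule,
smooth functions of quantities bounded in $\|\cdot\|_1$ are bounded in
$\|\cdot\|_1$. Composition with a $C^{1,\alpha}$ diffeomorphism that preserves
$\theta$ is bounded in $\|\cdot\|_{1,w}$. Finally, since $d\le d_e$,
\begin{equation}\label{N3}
\|v(t,\cdot)\|_{k,\Lambda}\le C\|v\|_{k,w}\le C\|v\|_{k,e}
\qquad(r_s\le t\le r_1).
\end{equation}

\section{Free boundary problem for $\varphi$}\label{sec:fb}

From now on $D=(\partial_r,D')$, where $D'$ is the gradient on the sphere. Dot
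products, divergences, integrals and the outer normal $\nu$ refer to the
product metric $dr^2+d\theta^2$. Relative to it, $g$ is a symmetric matrix. The
Euclidean metric is $g_0=\diag(1,r^2I)$, and $|g-g_0|_{1,\alpha}\le C\sigma$.
Put
\[
\A=(\A^r,\A')=\sqrt{\det g}\;h(g^{-1}D\varphi\cdot D\varphi)\,g^{-1}D\varphi ,
\]
and define $\A_-$ in the same way from $\varphi_-$. The two differential
equations in \eqref{sys} and the slip condition read
\begin{equation}\label{sysA}
\dv\A=0,\quad \A\cdot DE=0\quad\text{in }\N^+,\qquad
\A\cdot\nu=0\quad\text{on }\Gamma_w .
\end{equation}
With $N=(1,-D'f)$, the conditions \eqref{RH2} on $S$ read
\begin{equation}\label{RHA}
\A\cdot N=e^{s(z)}\A_-\cdot N,\qquad E=e^{-s(z)}E_-,\qquad
z=\frac{(g^{-1}D\varphi_-\cdot N)^2}{c_-^2\;g^{-1}N\cdot N}.
\end{equation}
All flows considered below are close to the background, so the inequalities
required in Lemma \ref{lem:RH} and Problem \ref{prob} hold automatically.

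\subsection{Fixing the shock}
Let $J=\varphi_--\varphi_0^+$, defined for $r$ near $r_s$. It is within
$C\sigma$ in $C^{2,\alpha}$ of $\varphi_0^--\varphi_0^+$, which vanishes at
$r_s$ with slope $\omega>0$. For a function $u$ on $\Omega$, write
$u_s=u(r_s,\cdot)$ and define $X$, $f$ and $\varphi$ by
\begin{equation}\label{param}
\begin{gathered}
X(t,\theta)=(R,\theta),\qquad R=t+\frac{r_1-t}{\ell}\,u(t,\theta),\qquad f=r_s+u_s,\\
(\varphi-\varphi_0^+)\circ X=J(r_s+u,\theta).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:param}
Let $\eps$ be small and $\sigma\le\eps$.
\begin{itemize}
\item[(a)] If $|u|_{1,\alpha}\le\eps$, then $X$ is a $C^{1,\alpha}$
diffeomorphism of $\ol\Omega$ onto $\ol{\N^+}$, and $\varphi=\varphi_-$ on $S$.
\item[(b)] Every pair $(f,\varphi)$ with $\varphi=\varphi_-$ on $S$ and
$|f-r_s|_{1,\alpha}+|\varphi-\varphi_0^+|_{1,\alpha}\le\eps$ arises from some
$u$ with $|u|_{1,\alpha}\le C\eps$.
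\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $R(\cdot,\theta)$ increases from $f(\theta)$ to $r_1$, with
derivative close to $1$. On $S$ we have $\varphi=\varphi_0^++J=\varphi_-$.

(b) Since $J_r\ge\omega/2$ near $r_s$, the equation
$J(r_s+v,\theta)=\varphi-\varphi_0^+$ defines a function $v$ on $\ol{\N^+}$
with $|v|_{1,\alpha}\le C\eps$, and $v=f-r_s$ on $S$. The formula
$t=r_1-\ell(r_1-r)/(\ell-v)$ defines a diffeomorphism
$(r,\theta)\mapsto(t,\theta)$ of $\ol{\N^+}$ onto $\ol\Omega$, which is
$C^{1,\alpha}$-close to the identity. Call its inverse $X$ and put
$u=v\circ X$. Solving the formula for $r$ gives \eqref{param}.
\end{proof}

\subsection{Nonlinear boundary problem for $u$}
The perturbations of the nozzle and of the incoming flow enter through
\[
Y[u]=\Bigl((g-g_0)\circ X,\ (D\varphi_--D\varphi_0^-)(r_s+u,\theta),\
(p_--p_0^-)(r_s+u,\theta)\Bigr).
\]
A \emph{remainder} is an expression $Q[u]=Q(t,\theta,u,Du,Y[u])$ of the
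following kind. The function $Q$ is smooth and depends only on the background,
and $Q$ and its first derivatives in $(u,Du)$ vanish at $(t,\theta,0,0,0)$. We
write $\doteq$ for equality up to a remainder. To verify such an equality, one
sets $Y=0$ and expands to first order in $(u,Du)$.

\begin{lemma}\label{lem:rem}
Let $Q$ be a remainder, $\eps$ small, $\sigma\le\eps$, and
$|u|_{1,\alpha},|\tilde u|_{1,\alpha}\le\eps$. Then $|Q[u]|_\alpha\le C\eps$, and
\begin{align}
\|Q[u]\|_{1,e}&\le C(\sigma+\eps^2)\qquad\text{if also }\|u\|_{2,e}\le\eps,\label{Q1}\\
\|Q[u]-Q[\tilde u]\|_{0,e}&\le C\eps\|u-\tilde u\|_{1,e}.\label{Q0}
\end{align}
\end{lemma}

\begin{proof}
By the chain rule, $|Y[u]|_{1,\alpha}\le C\sigma$. By Taylor's formula, $Q$ is
a quadratic form in $(u,Du)$ plus a linear form in $Y$, with coefficients
smooth in all arguments. So the first two bounds follow from
\eqref{N1}--\eqref{N2}. Integrating derivatives along segments gives
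\begin{align*}
Q[u]-Q[\tilde u]&=K_1\,(u-\tilde u,Du-D\tilde u)+K_2\,(Y[u]-Y[\tilde u]),\\
Y[u]-Y[\tilde u]&=K_3\,(u-\tilde u),
\end{align*}
where $|K_1|_\alpha\le C\eps$, $|K_2|_\alpha\le C$ and
$|K_3|_\alpha\le C\sigma$. Now \eqref{N2} gives \eqref{Q0}.
\end{proof}

Define the flux perturbation $b=(b^t,b')$ and the function $\eta$ on $\Omega$ by
\begin{equation}\label{defb}
m_+(1+b^t,\,b')=(\A^r-\A'\cdot D'R,\ R_t\A'),\qquad \eta=\log(E/E_0^+)\circ X,
\end{equation}
where $\A$ is evaluated at $X$. Put $P=\log(p_{ex}/p_c)$, so that
$\|P\|_{1,\Lambda}\le C\sigma$. Put also $a(t)=\diag(a_1,a_2I)$, where
\[
a_1=\frac\omega{q_+}\Bigl(1-\frac{q_+^2}{c_+^2}\Bigr)>0,\qquad
a_2=\frac{\omega}{t^2q_+}>0 .
\]
For a continuous field $b$, the pair of conditions $\dv b=0$ in $\Omega$ and
$b\cdot\nu=0$ on $\Gamma_w$ is understood in the weak sense:
\[
\int_\Omega b\cdot D\zeta=\int_\Lambda\bigl[b^t\zeta\bigr]_{t=r_s}^{t=r_1}
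\qquad\text{for all }\zeta\in C^1(\ol\Omega).
\]
In identities of this type the boundary conditions also hold pointwise, as one
sees by concentrating $\zeta$ near a face.

\begin{lemma}\label{lem:sys}
There are remainders $F,G_0,G_1,G_2$ with the following property. Let $\sigma$
and $|u|_{1,\alpha}$ be small, and suppose that $D\varphi$ and $E>0$ belong to
$C(\ol{\N^+})\cap C^1(\N^+)$. Then $b=aDu+F[u]$, and the flow determined by
$(f,\varphi,E)$ solves Problem \ref{prob} if and only if
\begin{gather}
\dv b=0\ \text{ in }\Omega,\qquad b\cdot\nu=0\ \text{ on }\Gamma_w,\label{S1}\\
b^t=\mu u+G_0[u]\ \text{ at }t=r_s,\qquad
b^t=\kappa(\eta-P)+G_1[u]\ \text{ at }t=r_1,\label{S2}\\
\eta_t+W\cdot D'\eta=0\ \text{ in }\Omega,\qquad
\eta=-\mu u+G_2[u]\ \text{ at }t=r_s,\label{S3}
\end{gather}
where $W=b'/(1+b^t)$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (interior).} The chain rule gives, for every $C^1$ function $\zeta$,
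\[
m_+(1+b^t,b')\cdot D(\zeta\circ X)=R_t\,(\A\cdot D\zeta)\circ X .
\]
Since $R_t$ is the Jacobian of $X$, this turns \eqref{sysA} into \eqref{S1} and
the equation in \eqref{S3}. Differentiating \eqref{param}, and using
$DX=I+O(|u|+|Du|)$, we get
\begin{equation}\label{Dphi}
(D\varphi-D\varphi_0^+)\circ X\doteq\omega Du .
\end{equation}
For the background flow, $\A=(m_+,0)$ at every radius, and the derivative of
$\A$ with respect to $D\varphi$ is $m_+a/\omega$. Hence
$\A\circ X\doteq m_+((1,0)+aDu)$. The corrections $\A'\cdot D'R$ and
$(R_t-1)\A'$ in \eqref{defb} are remainders, so $b\doteq aDu$.

\textbf{Step 2 (shock).} At $t=r_s$ we have $m_+(1+b^t)=\A\cdot N$. When $Y=0$,
\[
\A_-\cdot N=m_-,\qquad E_-=E_0^-,\qquad z=\frac{z_0(f)}{1+f^{-2}|D'f|^2}.
\]
Thus $s(z)\doteq s(z_0(r_s))+\mu u$, and therefore
\[
m_+^{-1}e^{s(z)}\A_-\cdot N\doteq1+\mu u,\qquad
\log\bigl(e^{-s(z)}E_-/E_0^+\bigr)\doteq-\mu u .
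\]
This turns \eqref{RHA} into the two conditions at $t=r_s$. The condition
$\varphi=\varphi_-$ holds by Lemma \ref{lem:param}.

\textbf{Step 3 (exit).} At $t=r_1$, the condition $Eh^\gamma=p_{ex}$ says that
$P-\eta=\gamma\log(h/h(q_+^2))$. Since $\frac{d}{dq}\log h(q^2)=-q/c^2$,
\eqref{Dphi} gives
\[
\gamma\log\frac{h}{h(q_+^2)}\doteq-\frac{\gamma q_+\omega}{c_+^2}\,u_t
=-\frac{a_1u_t}{\kappa}\doteq-\frac{b^t}\kappa .
\]
This is the second condition in \eqref{S2}.
\end{proof}

\subsection{The linear problem}
To first order, \eqref{S3} says that $\eta=-\mu u_s$. This suggests the linear
problem
\begin{equation}\label{lin}
\begin{gathered}
b=aDu+F,\qquad \dv b=0\ \text{ in }\Omega,\qquad b\cdot\nu=0\ \text{ on }\Gamma_w,\\
b^t=\mu u_s+\beta_0\ \text{ at }t=r_s,\qquad
b^t=-\kappa\mu u_s+\beta_1\ \text{ at }t=r_1,
\end{gathered}
\end{equation}
for a given field $F$ on $\Omega$ and given functions $\beta_0,\beta_1$ on
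$\Lambda$.

\begin{proposition}\label{prop:lin}
For $F,\beta_0,\beta_1\in C^\alpha$, problem \eqref{lin} has a unique solution
$u\in C^{1,\alpha}(\ol\Omega)$. For $k=0$ and $k=1$,
\begin{equation}\label{linest}
\|u\|_{k+1,e}+\|b\|_{k,e}\le
C\bigl(\|F\|_{k,e}+\|\beta_0\|_{k,\Lambda}+\|\beta_1\|_{k,\Lambda}\bigr)
\end{equation}
whenever the right side is finite.
\end{proposition}

The proof is in Appendix \ref{app}.

\section{Transport equation for the entropy}\label{sec:tr}

The field $W$ need not be Lipschitz, but its gradient is singular only at the
edges, and so is integrable in $t$. To use this, define for functions on
$\Lambda$
\[
\langle v\rangle=\sup|v|+\sup_{\theta\ne\theta'}
\min\{d(\theta),d(\theta')\}^\alpha\,
\frac{|v(\theta)-v(\theta')|}{|\theta-\theta'|^\alpha}.
\]
Directly from the definitions,
\begin{equation}\label{mult}
\langle v_1v_2\rangle\le\langle v_1\rangle\langle v_2\rangle,\qquad
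\|v_1v_2\|_{0,\Lambda}\le\langle v_1\rangle\|v_2\|_{0,\Lambda}.
\end{equation}
Both $(d+\tau)^{\alpha-1}$ and $d^\alpha(d+\tau)^{-1}$ are at most
$\tau^{\alpha-1}$. So for a function $v$ on $\Omega$,
\begin{equation}\label{slice}
\langle v(t,\cdot)\rangle\le C\tau(t)^{\alpha-1}\|v\|_{0,e},
\qquad\text{and}\qquad \int_{r_s}^{r_1}\tau^{\alpha-1}\,dt<\infty .
\end{equation}

\begin{proposition}\label{prop:tr}
Let $W(t,\cdot)$ be vector fields on $\ol\Lambda$, tangent to
$\partial\Lambda$, with $\|W\|_{1,e}\le1$.
\begin{itemize}
\item[(a)] If $\xi\in C^1([r_s,r_1]\times\Lambda)$ satisfies
$\xi_t+W\cdot D'\xi=H$, then for $k=0,1$,
\[
\sup_t\|\xi(t,\cdot)\|_{k,\Lambda}\le
C\Bigl(\|\xi(r_s,\cdot)\|_{k,\Lambda}
+\int_{r_s}^{r_1}\|H(t,\cdot)\|_{k,\Lambda}\,dt\Bigr).
\]
\item[(b)] If $\|\eta_0\|_{1,\Lambda}<\infty$, then the equation
$\eta_t+W\cdot D'\eta=0$ has a unique solution
$\eta\in C^1([r_s,r_1]\times\Lambda)$ with $\eta(r_s,\cdot)=\eta_0$. It
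satisfies $\|\eta\|_{1,w}\le C\|\eta_0\|_{1,\Lambda}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The field $W$ is continuous on $\ol\Omega$, and $W(t,\cdot)$
has Lipschitz constant at most $C\tau^{\alpha-1}$. By Gronwall's inequality,
the trajectories of $\dot\theta=W(t,\theta)$ are unique and depend in a
Lipschitz way on the initial point. By tangency and uniqueness,
$\partial\Lambda$ and $\Lambda$ are invariant. Let $\Phi_{t',t}$ take the
position at time $t$ to the position at time $t'$. These maps are uniformly
bi-Lipschitz homeomorphisms of $\ol\Lambda$ that preserve $\partial\Lambda$.
So $d\circ\Phi_{t',t}$ is comparable to $d$, and composition with $\Phi_{t',t}$
is uniformly bounded in $\|\cdot\|_{0,\Lambda}$ and in $\langle\cdot\rangle$.

On $[r_s,r_1]\times\Lambda$ the field $W$ is $C^1$. Hence so is its flow, and
$M(t')=D'\Phi_{t',t}$ solves
\[
\dot M=\bigl(D'W(t',\cdot)\circ\Phi_{t',t}\bigr)M,\qquad M(t)=I .
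\]
By \eqref{slice}, the coefficient has $\langle\cdot\rangle$-norm at most
$C\tau(t')^{\alpha-1}$. Summing the Picard series with \eqref{mult}, and then
integrating the equation once more, we find
\begin{equation}\label{flow}
\langle D'\Phi_{t',t}\rangle\le C,\qquad |D'\Phi_{t',t}-I|\le C|t'-t|^\alpha .
\end{equation}
By the chain rule and \eqref{mult}, composition with $\Phi_{t',t}$ is uniformly
bounded in $\|\cdot\|_{1,\Lambda}$ as well.

\textbf{Step 2.} Part (a) now follows from the formula
\[
\xi(t,\cdot)=\xi(r_s,\cdot)\circ\Phi_{r_s,t}
+\int_{r_s}^tH(t',\cdot)\circ\Phi_{t',t}\,dt' .
\]
In (b), the solution is $\eta(t,\cdot)=\eta_0\circ\Phi_{r_s,t}$, and (a) bounds
it on each slice. Differentiate the identity
$\eta(t',\cdot)=\eta(t,\cdot)\circ\Phi_{t,t'}$, and use \eqref{flow} together
with $|\Phi_{t,t'}(\theta)-\theta|\le C|t'-t|$. This gives
\[
|D'\eta(t',\theta)-D'\eta(t,\theta)|\le
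C\,d(\theta)^{-1}|t'-t|^\alpha\|\eta_0\|_{1,\Lambda}.
\]
So $\|D'\eta\|_{0,w}\le C\|\eta_0\|_{1,\Lambda}$. By \eqref{N2}, the same bound
holds for $\eta_t=-W\cdot D'\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Existence}\label{sec:ex}

In this section $u$ and $b$ are independent unknowns. Call $(u,b,\eta)$ an
\emph{$\eps$-triple} if it satisfies \eqref{S3} and
\[
|u|_{1,\alpha}+|b|_\alpha+\|\eta\|_{1,w}\le\eps .
\]
For such a triple put $\xi=\eta+\mu u_s$. Then \eqref{S3} becomes
\begin{equation}\label{xi}
\xi_t+W\cdot D'\xi=\mu W\cdot D'u_s,\qquad \xi=G_2[u]\ \text{ at }t=r_s .
\end{equation}
Let $(u^*,b^*)$ be the solution of \eqref{lin} with the data
\begin{equation}\label{data}
F=F[u],\qquad \beta_0=G_0[u]\big|_{t=r_s},\qquad
\beta_1=\bigl(G_1[u]+\kappa(\xi-P)\bigr)\big|_{t=r_1}.
\end{equation}
These data lie in $C^\alpha$. Comparing \eqref{lin} with
\eqref{S1}--\eqref{S2}, we see that
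\begin{equation}\label{fixed}
(u^*,b^*)=(u,b)\quad\Longleftrightarrow\quad
b=aDu+F[u]\ \text{ and \eqref{S1}--\eqref{S2} hold.}
\end{equation}
The next lemma gives both contraction and uniqueness. It asks for extra
regularity of only one of the two triples.

\begin{lemma}\label{lem:contr}
Let $\eps$ be small and $\sigma\le\eps$. Let $(u,b,\eta)$ and
$(\tilde u,\tilde b,\tilde\eta)$ be $\eps$-triples, and suppose that
$\|b\|_{1,e}\le\eps$ and $b\cdot\nu=0$ on $\Gamma_w$. Then
\[
\|u^*-\tilde u^*\|_{1,e}+\|b^*-\tilde b^*\|_{0,e}\le
C\eps\bigl(\|u-\tilde u\|_{1,e}+\|b-\tilde b\|_{0,e}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Theta=\|u-\tilde u\|_{1,e}+\|b-\tilde b\|_{0,e}$. By \eqref{S3} and
\eqref{xi},
\[
(\partial_t+W\cdot D')(\xi-\tilde\xi)
=\mu W\cdot D'(u_s-\tilde u_s)+(\tilde W-W)\cdot D'\tilde\eta .
\]
We estimate the right side in $\|\cdot\|_{0,\Lambda}$ on each slice. The first
term is at most $C\eps\Theta$, by \eqref{N2}--\eqref{N3}. For the second,
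$\|\tilde W-W\|_{0,e}\le C\Theta$ and
$\|D'\tilde\eta(t,\cdot)\|_{0,\Lambda}\le C\eps$. So it is at most
$C\tau^{\alpha-1}\eps\Theta$, by \eqref{mult}--\eqref{slice}. The initial value
$G_2[u]-G_2[\tilde u]$ has norm at most $C\eps\Theta$, by \eqref{Q0}.
Proposition \ref{prop:tr}(a) with $k=0$ gives
\[
\|(\xi-\tilde\xi)(r_1,\cdot)\|_{0,\Lambda}\le C\eps\Theta .
\]
By \eqref{Q0}, the other terms of \eqref{data} obey the same bound. Now apply
\eqref{linest} with $k=0$ to $u^*-\tilde u^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1.} For small $\eps\ge\sigma$, let
\[
\K=\bigl\{(u,b):\ \|u\|_{2,e}+\|b\|_{1,e}\le\eps,\quad
b\cdot\nu=0\ \text{on }\Gamma_w\bigr\}.
\]
By the Arzel\`a--Ascoli theorem, $\K$ is complete for the metric
$\|u-\tilde u\|_{1,e}+\|b-\tilde b\|_{0,e}$.

Let $(u,b)\in\K$. Then $\|W\|_{1,e}\le C\eps\le1$, and $W$ is tangent to the
wall. Proposition \ref{prop:tr}(b) and \eqref{Q1} give a unique solution $\eta$
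of \eqref{S3}, and $(u,b,\eta)$ is a $C\eps$-triple. Define
$T(u,b)=(u^*,b^*)$.

By \eqref{N2}--\eqref{N3}, the right side of the equation in \eqref{xi} is at
most $C\eps^2$ in $\|\cdot\|_{1,\Lambda}$ on each slice. So Proposition
\ref{prop:tr}(a) with $k=1$ and \eqref{Q1} give
$\|\xi(r_1,\cdot)\|_{1,\Lambda}\le C(\sigma+\eps^2)$. Then \eqref{linest} with
$k=1$ and \eqref{Q1} give
\[
\|u^*\|_{2,e}+\|b^*\|_{1,e}\le C_1(\sigma+\eps^2)
\]
for a constant $C_1\ge1$. Also $b^*\cdot\nu=0$ on $\Gamma_w$, by \eqref{lin}.
Take $\eps=2C_1\sigma$. For small $\sigma$, the map $T$ sends $\K$ into itself,
and it is a contraction by Lemma \ref{lem:contr}. Let $(u,b)$ be its fixed
point, and $\eta$ the associated solution of \eqref{S3}.

\textbf{Step 2.} Define $X,f,\varphi$ by \eqref{param}, and set
\[
E=E_0^+\exp(\eta\circ X^{-1}),\qquad p=Eh^\gamma,\qquad
\rho=\tfrac\gamma{\gamma-1}Eh .
\]
Clearly $|f-r_s|_{1,\alpha}+\sup|\varphi-\varphi_0^+|\le C\sigma$. By
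\eqref{Dphi} and \eqref{Q1},
$\|(D\varphi-D\varphi_0^+)\circ X\|_{1,e}\le C\sigma$. The map $X^{-1}$ is
bounded in $C^{1,\alpha}$ and preserves $\theta$, so
\[
\|\varphi-\varphi_0^+\|_{2,w}+\|\eta\circ X^{-1}\|_{1,w}\le C\sigma .
\]
Both $p-p_0^+$ and $\rho-\rho_0^+$ are smooth functions of position and of
$(\eta\circ X^{-1},\,D\varphi-D\varphi_0^+,\,g-g_0)$, and they vanish when
these three quantities do. Hence $\Delta\le C\sigma$. By \eqref{fixed} and
Lemma \ref{lem:sys}, we have solved Problem \ref{prob}.
\end{proof}

\section{Proof of Theorem \ref{thm2}: Uniqueness}\label{sec:un}

Let $(u,b,\eta)$ be the triple just constructed. Let $\eps_0$ be small, and
take $\sigma_2\le\min\{\sigma_1,\eps_0\}$ so small that the solution of Theorem
\ref{thm1} has $\Delta\le\eps_0$ when $\sigma\le\sigma_2$.

Consider any solution $(\tilde f,\tilde\rho,\tilde\varphi,\tilde p)$ with
$\Delta\le\eps_0$. By \eqref{N1},
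$|\tilde\varphi-\varphi_0^+|_{1,\alpha}\le C\eps_0$. So Lemma
\ref{lem:param}(b) provides $\tilde u$ with $|\tilde u|_{1,\alpha}\le C\eps_0$.
Define $\tilde b$ and $\tilde\eta$ by \eqref{defb}. Then
$|\tilde b|_\alpha\le C\eps_0$, by Lemmas \ref{lem:rem} and \ref{lem:sys}. The
bounds on $\tilde p$ and $\tilde\varphi$ give
$\|\tilde\eta\|_{1,w}\le C\eps_0$. By Lemma \ref{lem:sys} and \eqref{fixed},
$(\tilde u,\tilde b,\tilde\eta)$ is a $C\eps_0$-triple with
$(\tilde u^*,\tilde b^*)=(\tilde u,\tilde b)$. Lemma \ref{lem:contr} therefore
yields
\[
\|u-\tilde u\|_{1,e}+\|b-\tilde b\|_{0,e}\le
C\eps_0\bigl(\|u-\tilde u\|_{1,e}+\|b-\tilde b\|_{0,e}\bigr).
\]
If $C\eps_0<1$, then $(u,b)=(\tilde u,\tilde b)$, and $\eta=\tilde\eta$ by
Proposition \ref{prop:tr}(b). Hence the two solutions coincide.\qed

\appendix
\section{Proof of Proposition \ref{prop:lin}}\label{app}

We use the classical local Schauder estimate for the conormal problem; see
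\cite[Ch.~3]{Tro} or \cite[Chs.~4--5]{Lie}.

\medskip\noindent
\textbf{(S)} \emph{Let $U\subset\R^n$ be the unit ball or half-ball, and let
$k\in\{0,1\}$. Let $A$ be uniformly elliptic, $A,F,\beta\in C^{k,\alpha}$, and
$A_0,H\in C^\alpha$. Suppose that $v\in H^1(U)$ is a weak solution of
$\dv(ADv+F)=A_0v+H$, with $(ADv+F)\cdot\nu=\beta$ on the flat part of
$\partial U$, if there is one. Then $v\in C^{k+1,\alpha}(\frac12\ol U)$, and
\[
|v|_{k+1,\alpha,\frac12U}\le
C\bigl(\|v\|_{L^2(U)}+|F|_{k,\alpha}+|\beta|_{k,\alpha}+|H|_\alpha\bigr),
\]
where $C$ depends only on $n,\alpha$, the ellipticity constant,
$|A|_{k,\alpha}$ and $|A_0|_\alpha$.}
\medskip

The weak form of \eqref{lin} is: for all $\zeta\in C^1(\ol\Omega)$,
\begin{equation}\label{weak}
\int_\Omega(aDu+F)\cdot D\zeta
=\int_\Lambda(\beta_1-\kappa\mu u_s)\,\zeta(r_1,\cdot)
-\int_\Lambda(\beta_0+\mu u_s)\,\zeta(r_s,\cdot).
\end{equation}
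Let $\mathcal D_k$ denote the sum of norms on the right side of
\eqref{linest}. Since $b=aDu+F$, it is enough to estimate $u$.

\medskip
\textbf{Step 1 (no kernel).} Let $u\in C(\ol\Omega)\cap W^{1,1}(\Omega)$
satisfy \eqref{weak} with zero data. Let $\phi$ be a Neumann eigenfunction of
$\Lambda$, with eigenvalue $\lambda_\phi\ge0$, and put
$y(t)=\int_\Lambda u\phi$. Testing with $\phi$ times functions of $t$, we get
\[
(a_1y')'=\lambda_\phi a_2y,\qquad (a_1y')(r_s)=\mu y(r_s),\qquad
(a_1y')(r_1)=-\kappa\mu y(r_s).
\]
Suppose $y(r_s)>0$. Then $a_1y'$ starts positive and does not decrease while
$y>0$. So $y$ and $y'$ stay positive, which contradicts the condition at $r_1$.
The case $y(r_s)<0$ is symmetric. Hence $y(r_s)=y'(r_s)=0$ and $y\equiv0$. The
eigenfunctions are complete, so $u=0$.

\medskip
\textbf{Step 2 (solvability in $C^{1,\alpha}$).} For
$F,H\in C^\alpha(\ol\Omega)$, the Lax--Milgram theorem gives a unique
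$u=\mathcal S(F,H)\in H^1(\Omega)$ such that
\[
\int_\Omega(aDu+F)\cdot D\zeta+(u+H)\zeta=0\qquad\text{for all }\zeta\in H^1(\Omega).
\]
We claim that $|u|_{1,\alpha}\le C(|F|_\alpha+|H|_\alpha)$.

Suppose first that $F^t=0$ on both ends of $\Omega$. Reflect across the ends,
oddly for $F^t$ and evenly for $u,a,F',H$. Since $a$ is diagonal, we obtain the
same problem on $(\R/2\ell\mathbb Z)\times\Lambda$, with Lipschitz coefficients
and $C^\alpha$ data. This manifold has smooth boundary, so the claim follows
from (S) with $k=0$ and the energy estimate.

In general, we subtract from $u$ a function $v$ with
$|v|_{1,\alpha}\le C|F|_\alpha$ and $a_1v_t=-F^t$ on both ends. This replaces
$(F,H)$ by $(F+aDv,H+v)$, to which the first case applies. To construct $v$
near $t=r_s$, extend $\psi=-(F^t/a_1)(r_s,\cdot)$ to $C^\alpha(\R^n)$, fix
$\chi\in C_c^\infty(\R^n)$ with integral one, and put
\[
v=(t-r_s)\int\psi\bigl(\theta-(t-r_s)y\bigr)\chi(y)\,dy .
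\]
Each first derivative of $v$ has the form
$\int\psi(\theta-(t-r_s)y)\tilde\chi(y)\,dy$ with $\tilde\chi\in C_c^\infty$.
So $v\in C^{1,\alpha}$, and $v_t=\psi$ at $t=r_s$. Do the same near $t=r_1$,
and join the two functions by a cutoff in $t$. This proves the claim.

Now let $\beta$ be the function, affine in $t$, that equals $\beta_0+\mu u_s$
at $r_s$ and $\beta_1-\kappa\mu u_s$ at $r_1$. The right side of \eqref{weak}
equals $\int_\Omega(\beta\zeta)_t$, so \eqref{weak} says that
\[
u=\mathcal S\bigl(F-(\beta,0),\,-u-\beta_t\bigr).
\]
The part of the right side that is linear in $u$ maps $C^\alpha$ boundedly into
$C^{1,\alpha}$, so it is compact on $C^\alpha(\ol\Omega)$. By Step 1 and the
Fredholm alternative, there is a unique solution, and
\begin{equation}\label{C1a}
|u|_{1,\alpha}\le C\bigl(|F|_\alpha+|\beta_0|_\alpha+|\beta_1|_\alpha\bigr).
\end{equation}

\medskip
\textbf{Step 3 (scaling).} We show that, for $k=0,1$,
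\begin{equation}\label{scaled}
\|u\|_{k+1,e}\le C\bigl(|u|_{k,\alpha}+\mathcal D_k\bigr).
\end{equation}
Let $U$ be a coordinate ball in $\Omega$, or a half-ball centered on a face and
meeting no other face. Let $x_0$ be its center and $\varrho$ its radius, and
suppose that $d_e$ is comparable to $\varrho$ on $U$. Absorb the volume density
into $b$, $F$ and the boundary data. Then in $U$ the field $b=ADu+F$ is
divergence free, with $A$ smooth. On the flat part we have $b\cdot\nu=\beta$,
where $\beta$ is now $0$, $-(\beta_0+\mu u_s)$ or $\beta_1-\kappa\mu u_s$.

Let $L$ be the Taylor polynomial of $u$ of degree $k$ at $x_0$. We apply (S) to
\[
v(y)=\varrho^{-k-\alpha}(u-L)(x_0+\varrho y),
\]
which is bounded by $C|u|_{k,\alpha}$. For $k=0$, its data are
$\varrho^{1-\alpha}F$ and $\varrho^{1-\alpha}\beta$. For $k=1$, we subtract the
constant field $b(x_0)$ from $b$, and the data are
\[
\varrho^{-\alpha}\bigl(F+A\,DL-b(x_0)\bigr),\qquad
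\varrho^{-\alpha}\bigl(\beta-\beta(x_0)\bigr).
\]
These vanish at $y=0$, so they are controlled by their derivatives. In both
cases, the $C^{k,\alpha}$ norms of the data in the variable $y$ are at most
$C(|u|_{k,\alpha}+\mathcal D_k)$, by the definition of the weighted norms. So
(S) bounds $\varrho^{1-\alpha}|D^{k+1}u|$ and $\varrho\,[D^{k+1}u]_\alpha$ on
$\frac12U$ by the right side of \eqref{scaled}.

For a small constant $c_0$, any two points with
$|x-x'|\le c_0\min\{d_e(x),d_e(x')\}$ lie in one such set $\frac12U$. For all
other pairs, the weighted H\"older quotient is controlled by
$\sup d_e^{1-\alpha}|D^{k+1}u|$. This proves \eqref{scaled}. Together with
\eqref{C1a} and \eqref{N1}, it gives \eqref{linest} for $k=1$.

\medskip
\textbf{Step 4 (the weak estimate).} Suppose that \eqref{linest} fails for
$k=0$. Then there are solutions $u_j$ with $\|u_j\|_{1,e}=1$ whose data have
$\mathcal D_0\to0$. By \eqref{N1}, a subsequence converges uniformly, and its
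gradients converge locally uniformly away from the edges. The weights
$d_e^{\alpha-1}$ and $d^{\alpha-1}$ are integrable on $\Omega$ and $\Lambda$
respectively. So we can pass to the limit in \eqref{weak} by dominated
convergence, and the limit is zero by Step 1.

By \eqref{scaled} and \eqref{N1}, there are then points $x_j$ and a constant
$c_1>0$ such that
\[
\varrho_j^{1-\alpha}|Du_j(x_j)|\ge c_1,\qquad \varrho_j:=d_e(x_j)\to0 .
\]
We may assume that $x_j$ converges to a point $\bar x$ of an edge. Near
$\bar x$, use the coordinates $y_1=\tau$, $y_2=d$, and coordinates $y''$ on
$\partial\Lambda$ that are orthonormal at $\bar x$. Then $\Omega$ is locally the
quarter space $\mathcal Q=\{y_1,y_2>0\}$, and $d_e=y_1+y_2$. Let
$\bar x_j=(0,0,y''(x_j))$, and put
\[
v_j(y)=\varrho_j^{-\alpha}\bigl(u_j(\bar x_j+\varrho_jy)-u_j(\bar x_j)\bigr).
\]
Then $|v_j|\le C|y|^\alpha$ and $|Dv_j|\le C(y_1+y_2)^{\alpha-1}$. The
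gradients $Dv_j$ are uniformly H\"older continuous on compact sets away from
the edge. Moreover $|Dv_j|\ge c_1/2$ at some point of the segment
$\ol{\mathcal Q}\cap\{y_1+y_2=1,\ y''=0\}$. So a subsequence converges to a
\emph{nonconstant} function $v$ on $\mathcal Q$ with $|v|\le C|y|^\alpha$.

In the rescaled form of \eqref{weak}, the field $F$ and the boundary terms are
multiplied by $\varrho_j^{1-\alpha}$. They are therefore bounded by
$o(1)(y_1+y_2)^{\alpha-1}$ and $o(1)(1+y_2^{\alpha-1})$ respectively, and they
tend to zero in $L^1_{loc}$. Hence
\[
\int_{\mathcal Q}a(\bar x)Dv\cdot D\zeta=0\qquad
\text{for all }\zeta\in C_c^\infty(\R^n).
\]
The matrix $a(\bar x)$ is constant and diagonal. So the even extension of $v$
in $y_1$ and $y_2$ solves $\dv(a(\bar x)Dv)=0$ in $\R^n$ in the sense of
distributions. It grows sublinearly, so it is constant by Weyl's lemma and
Liouville's theorem. This contradiction completes the proof.\qed

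\end{document}
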